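# A short proof of soundness and completeness for combinatorial proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes proved that a proposition is true if and only if it has a combinatorial proof, that is, a skew fibration from a nicely coloured cograph with axiomatic colour classes. The known proofs of soundness decompose the coloured cograph, using Kotzig's bridge theorem or the sequentialisation of proof nets. We show that no decomposition is needed. The preimage of a maximal stable set under a skew fibration of cographs is a maximal stable set, and every maximal stable set of a nicely coloured cograph contains a colour class. Each fact has a short extremal proof, and together they give soundness at once. We prove the whole theorem from the definitions, with no appeal to outside results.

## 1. Previous proofs and what is new

The theorem is due to Hughes [1]. Its harder half is soundness, for which two routes are known.

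**The original proof** [1, §5] is an induction on the number of colour classes and uses seven lemmas. It first modifies the skew fibration to make it "shallow" and surjective. It then writes the coloured cograph as a "fusion" of two smaller ones, and checks that the fibration splits accordingly. The fusion comes from Kotzig's theorem [8] that a unique perfect matching contains a bridge, applied to an auxiliary graph. The proof of completeness in [1] uses soundness, so it also depends on Kotzig's theorem.

**The proof-theoretic route** combines two structure theorems:

- Nicely coloured cographs can be sequentialised into proofs of multiplicative linear logic with mix (Retoré [6]; see also Ehrhard [11]).
- Skew fibrations between cographs are composites of contractions and weakenings (Hughes [2], Straßburger [7]).

This plan, which validates the source and then transports validity along the fibration, also underlies the first-order theorem of Hughes [4] and its simplified proof by Hughes, Straßburger and Wu [5]. Sequentialisation has itself been simplified, recently by Di Guardia, Laurent, Tortora de Falco and Vaux Auclair [10]. It does not avoid the difficulty of the first route, since Nguyễn [9] showed that it is equivalent to Kotzig's theorem.

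**What is new** is a proof of soundness (§3) that neither uses nor reproves any of these structure theorems. It has no induction on graphs or formulas, never modifies the given combinatorial proof, and does not use the recursive description of cographs. It consists of a two-line observation and two lemmas. The statements of these lemmas can be deduced from the earlier theory. In particular, Lemma 2 is the stable-set counterpart of Hughes's description of skew fibrations by preservation of maximal cliques [2, 3]. The contribution is their direct proofs, which to my knowledge are new.

Kotzig's theorem disappears because we fix a maximal stable set first. If that set contains no colour class, it orients every class that it meets. The search for an alternating cycle then becomes a search for a directed cycle, as in the elementary theory of bipartite matchings. Using semantic data to orient a walk has a precedent in the coherence semantics of proof nets [13, 14].

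For completeness (§4) we use Hughes's construction, including his parity argument. A different case distinction removes its dependence on soundness. Lemmas 1 and 4 and the translation in §5 are standard facts about cographs (see [12]), proved here to keep the paper self-contained.

## 2. Definitions and statement

The definitions are those of [1].

**Graphs.** Graphs are finite and simple. We write $x\sim y$ when $x$ and $y$ are adjacent, so $x\not\sim x$. The set of neighbours of $x$ is $N(x)$. For disjoint graphs $G$ and $H$, the *union* $G\vee H$ places them side by side, and the *join* $G\wedge H$ also adds all edges between them.

An *induced $P_4$* is a sequence of vertices $a,b,c,d$ with
$$a\sim b\sim c\sim d,\qquad a\not\sim c,\quad b\not\sim d,\quad a\not\sim d.$$
These six conditions force the four vertices to be distinct. A *cograph* is a non-empty graph with no induced $P_4$. A set of vertices is *stable* if it contains no edge. A *clause* is a stable set that is maximal under inclusion.

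We record two immediate facts, which are used only in §4 and §5.

- **(F1)** An induced $P_4$ in $G\vee H$ or $G\wedge H$ lies within $G$ or within $H$, because the path and its complement are both connected.
- **(F2)** The clauses of $G\vee H$ are the unions of a clause of $G$ with a clause of $H$. If $G$ and $H$ are non-empty, the clauses of $G\wedge H$ are the clauses of $G$ and the clauses of $H$.

**Propositions.** A *proposition* is built from variables and the constants $0,1$ using $\wedge,\vee,\neg,\Rightarrow$. It is *true* if it evaluates to $1$ under every valuation. An *atom* is a literal ($p$ or $\bar p$) or a constant. The literals $p,\bar p$ are *dual*, as are the constants $0,1$.

The graph $G(\phi)$ of a proposition $\phi$ has vertices labelled by atoms. An atom gives a single vertex with that label. The connectives $\vee$ and $\wedge$ give union and join. Negation complements the graph and dualises every label, and $\phi\Rightarrow\psi$ is read as $\neg\phi\vee\psi$.

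A *combinatorial proposition* is any cograph with vertices labelled by atoms. It is *true* if every clause contains a vertex labelled $1$ or two vertices labelled by dual literals.

**Combinatorial proofs.** A *colouring* of a graph is a partition of its vertices into stable sets, the *colour classes*. A set $U$ of vertices *induces a matching* if it is non-empty and each of its vertices has exactly one neighbour in $U$. A colouring is *nice* if every class has at most two vertices and no union of two-vertex classes induces a matching.

A *skew fibration* $h:C\to P$ is a map on vertices with two properties:

- *Homomorphism:* if $x\sim y$, then $h(x)\sim h(y)$.
- *Lifting:* if $h(x)\sim w$, then $x$ has a neighbour $y$ with $h(y)\not\sim w$.

A *combinatorial proof* of a combinatorial proposition $P$ is a skew fibration $h:C\to P$ from a nicely coloured cograph $C$ in which every class is *axiomatic*. This means that the class is either one vertex whose image is labelled $1$, or two vertices whose images are labelled by dual literals. A combinatorial proof of a proposition $\phi$ is one of $G(\phi)$.

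**Theorem** (Hughes [1, Theorems 1 and 2]).

1. *A proposition is true if and only if it has a combinatorial proof.*
2. *A combinatorial proposition is true if and only if it has a combinatorial proof.*

We prove part 2 in §3 and §4, and deduce part 1 in §5.

## 3. Soundness

**Lemma 1.** *Let $S$ be a stable set in a cograph, and let $x\sim y$. Then one of $N(x)\cap S$ and $N(y)\cap S$ contains the other.*

*Proof.* Otherwise some $a\in S$ is adjacent to $x$ but not $y$, and some $b\in S$ is adjacent to $y$ but not $x$. Then $a,x,y,b$ is an induced $P_4$. ∎

**Lemma 2.** *If $h:C\to P$ is a skew fibration between cographs and $K$ is a clause of $P$, then $S=h^{-1}(K)$ is a clause of $C$.*

*Proof.* The set $S$ is stable because $h$ is a homomorphism. For a vertex $x$ of $C$, put
$$D(x)=N(h(x))\cap K.$$
Since $K$ is maximal, $D(x)\neq\emptyset$ whenever $x\notin S$. The lifting property and Lemma 1 (applied in $P$) give, respectively:

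- **(a)** If $w\in D(x)$, then $x$ has a neighbour $y$ with $w\notin D(y)$.
- **(b)** If $x\sim y$ and $w\in D(x)\setminus D(y)$, then $D(y)\subsetneq D(x)$.

Suppose that $S$ is not maximal. Among the vertices outside $S$ with no neighbour in $S$, choose $v$ with $|D(v)|$ least. By (a) and (b), $v$ has a neighbour $u$ with $D(u)\subsetneq D(v)$. Choose such a $u$ with $|D(u)|$ least.

As a neighbour of $v$, the vertex $u$ is outside $S$. By the choice of $v$, it therefore has a neighbour $s\in S$. Then $h(s)\in D(u)\subseteq D(v)$, so by (a), $v$ has a neighbour $y$ with $h(s)\notin D(y)$. Now $s\sim u\sim v\sim y$, and:

- $s\not\sim v$, since $v$ has no neighbour in $S$;
- $s\not\sim y$, since $h(s)\not\sim h(y)$;
- $u\not\sim y$, since otherwise (b) gives $D(y)\subsetneq D(u)$, contrary to the choice of $u$.

So $s,u,v,y$ is an induced $P_4$ in $C$, a contradiction. ∎

**Lemma 3.** *Every clause of a nicely coloured cograph contains a colour class.*

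*Proof.* Suppose that a clause $S$ contains no class. Then each $s\in S$ lies in a class $\{s,s'\}$ with $s'\notin S$. Since $S$ is maximal, $s'$ has a neighbour in $S$.

For $s,t\in S$, draw an arc $s\to t$ when $s'\sim t$. The set $S$ is non-empty and each of its elements has an outgoing arc, so there is a directed cycle. Take a shortest one,
$$s_1\to s_2\to\dots\to s_k\to s_1,$$
with indices modulo $k$, and put $T=\{s_1,\dots,s_k\}$. Any further arc within $T$ would give a shorter cycle. Hence
$$N(s_i')\cap T=\{s_{i+1}\}\qquad\text{for every } i.$$
The set $T$ is stable and these singletons are distinct, so by Lemma 1 no two of the $s_i'$ are adjacent. Thus the only edges within the union of the classes $\{s_i,s_i'\}$ are the $k$ disjoint edges $s_i's_{i+1}$. This union induces a matching, contrary to niceness. ∎

**Proof of soundness.** Let $h:C\to P$ be a combinatorial proof, and let $K$ be a clause of $P$. By Lemmas 2 and 3, $h^{-1}(K)$ contains a colour class. That class is axiomatic, so $K$ contains a vertex labelled $1$ or two vertices labelled by dual literals. Hence $P$ is true. ∎

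## 4. Completeness

**Lemma 4.** *A cograph with an edge has the form $(P_1\wedge P_2)\vee Q$, where $P_1$ and $P_2$ are non-empty and $Q$ may be empty.*

*Proof.* Choose disjoint non-empty vertex sets $X,Y$, with all edges between them present, such that $|X\cup Y|$ is greatest. It suffices to show that no edge leaves $X\cup Y$.

Suppose that $z\notin X\cup Y$ has a neighbour in $X\cup Y$. Split $X\cup Y$ into the set $A$ of neighbours of $z$ and the set $B$ of non-neighbours. The set $B$ meets both $X$ and $Y$, since otherwise $z$ could be added to one side. Every $a\in A$ is adjacent to every $b\in B$: if not, then $a$ and $b$ lie on the same side, and any $c\in B$ on the other side gives an induced $P_4$, namely $z,a,c,b$. So $(A,\,B\cup\{z\})$ is a larger pair, a contradiction. ∎

**Proof of completeness.** Let $P$ be a true combinatorial proposition. We use induction on its number of vertices.

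If $P$ has no edge, its vertex set is a clause. It therefore contains a set $W$ consisting of one vertex labelled $1$ or of two vertices labelled by dual literals. The inclusion $W\to P$, with $W$ as the only colour class, is a combinatorial proof.

Otherwise write $P=(P_1\wedge P_2)\vee Q$ by Lemma 4. For $i=1,2$, the cograph $P_i\vee Q$ is smaller than $P$. It is true, because by (F2) its clauses are clauses of $P$. By induction there are combinatorial proofs
$$h_i:C_i\to P_i\vee Q,$$
and we take $C_1$ and $C_2$ disjoint. Since $h_i$ is a homomorphism, $C_i=A_i\vee B_i$, where $A_i$ and $B_i$ are the subgraphs induced on the preimages of $P_i$ and $Q$.

If some $A_i$ is empty, then $h_i$ is already a combinatorial proof of $P$, because a vertex of $Q$ has the same neighbours in $P$ as in $P_i\vee Q$. So assume that $A_1$ and $A_2$ are non-empty, and put
$$C=(A_1\wedge A_2)\vee B_1\vee B_2,\qquad h=h_1\cup h_2 .$$
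Give $C$ the colour classes of $C_1$ and $C_2$, which remain stable and axiomatic. The graph $C$ is a cograph by (F1). The map $h$ is a homomorphism, because the new edges map to edges between $P_1$ and $P_2$. Two conditions remain.

*Lifting.* Let $h(v)\sim w$, where by symmetry $v\in C_1$. If $w\notin P_2$, use the lifting property of $h_1$. If $w\in P_2$, then $v\in A_1$, so $v$ is adjacent to all of $A_2$. It thus suffices to find $y\in A_2$ with $h(y)\not\sim w$. Take any $x\in A_2$. If $h(x)\not\sim w$, let $y=x$. Otherwise the lifting property of $h_2$ gives a neighbour $y$ of $x$ in $C_2$ with $h(y)\not\sim w$, and this $y$ lies in $A_2$.

*Niceness.* Suppose that a union $U$ of two-vertex classes induces a matching in $C$, and let $U_i$ be its part in $C_i$. The edges between $U_1$ and $U_2$ join every vertex of $U\cap A_1$ to every vertex of $U\cap A_2$. They are pairwise disjoint, so there is at most one. Their number is also even, because $|U_1|$ is even and the remaining vertices of $U_1$ are matched in pairs. So there are none. A non-empty $U_i$ then induces a matching in $C_i$, contrary to the niceness of $C_i$.

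Hence $h$ is a combinatorial proof of $P$. This proves part 2 of the Theorem. ∎

## 5. From graphs to formulas

Let $\phi$ be a proposition. Eliminate $\Rightarrow$ and push negations down to the atoms. This preserves the truth table. It also preserves $G(\phi)$, because negation of labelled graphs is an involution that exchanges union and join. So we may assume that $\phi$ is built from atoms by $\wedge$ and $\vee$. Then $G(\phi)$ is a cograph by (F1).

By induction on $\phi$, using (F2) and distributivity, $\phi$ is logically equivalent to
$$\bigwedge_{K\text{ a clause of }G(\phi)}\ \ \bigvee_{x\in K}\operatorname{label}(x).$$
A disjunction of atoms is true exactly when it contains $1$ or two dual literals. So $\phi$ is true if and only if $G(\phi)$ is true, and part 1 of the Theorem follows from part 2. ∎

## 6. The two lemmas are characterisations

This section is not needed for the Theorem. It shows that Lemmas 2 and 3 capture exactly the two graph conditions in the definition of a combinatorial proof.

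**Proposition.**

1. *A map $h$ between the vertex sets of two cographs is a skew fibration if and only if the preimage of every clause is a clause.*
2. *A colouring of a cograph with classes of size at most two is nice if and only if, for every non-empty union $U$ of classes, every clause of the subgraph induced on $U$ contains a class.*

*Proof.* The "only if" directions are Lemma 2 and Lemma 3, the latter applied to the subgraph on $U$.

(1) Assume that preimages of clauses are clauses. If $h(x)\not\sim h(y)$, then some clause contains both images, so $x\not\sim y$. Thus $h$ is a homomorphism. If $h(x)\sim w$, take a clause $K$ containing $w$. Then $x$ is outside the clause $h^{-1}(K)$, so it has a neighbour $y$ in $h^{-1}(K)$, and $h(y)\not\sim w$.

(2) Suppose that a union $U$ of two-vertex classes induces a matching. The edges and the classes are two perfect matchings of $U$, so together they form disjoint even cycles. Take alternate vertices on each cycle. The resulting set contains exactly one end of each edge, so it is a clause of the subgraph on $U$. It contains exactly one vertex of each class in $U$, so it contains no class. ∎

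The earlier proofs also yield an inductive decomposition of each nicely coloured cograph, which is of independent interest in proof theory. The argument above gives no such decomposition, and shows that soundness and completeness do not require one.
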